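\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\madm}{m_{\rm ADM}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A Sharp Penrose--Hoop Inequality]{Proof of a Sharp Penrose--Hoop Inequality\\ for Axisymmetric Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal lower bound for the mass of an axisymmetric black hole in terms of both its area and its circumference, for asymptotically flat $3$-manifolds of nonnegative scalar curvature. The bound is explicit. It contains the Penrose inequality for a spherical horizon, and is strictly stronger whenever the equatorial radius exceeds the area radius.

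At the opposite end of its range, it gives the sharp form of the equatorial necessary condition in Thorne's hoop conjecture. For any topology and any number of horizons, the infimum $\cC$ of the equatorial circumferences of enclosing surfaces satisfies
\[
\cC\leq 2\pi^2\madm .
\]
Smooth vacuum data approach equality, so the correct constant is $\pi/2$ times the Schwarzschild value $4\pi$. The proof reduces the problem to a thin obstacle problem in $\R^3$, which we solve exactly. The extremal geometries are static black holes encircled by a disk that carries pressure but no energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two conjectures from the early 1970s bound the size of a black hole by its mass. Penrose \cite{Penrose} measured size by area, and proposed that
\begin{equation}\label{eq:penrose}
\madm\geq\sqrt{\cA/16\pi},
\end{equation}
where $\cA$ is the least area needed to enclose the horizon. Thorne measured size by length. He was guided by the expectation that matter compressed in only one or two directions does not form a horizon.

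\begin{conjecture}[Thorne \cite{Thorne}]
A horizon forms if and only if a mass $m$ is confined to a region whose circumference in each direction is at most about $4\pi m$.
\end{conjecture}

The constant was left imprecise, and so was the meaning of circumference. For an axisymmetric surface, the \emph{equatorial circumference} is the length of its longest orbit. As with area, one minimizes over surfaces enclosing the horizon, and we call the result $\cC$. For the Schwarzschild and Kerr slices $\cC=4\pi\madm$. Circumferences of axisymmetric horizons and of their enclosures have long been computed numerically; see \cite{NST,YNT,CGP}.

Some rigorous bounds are known. For a convex collapsing null shell, every circumference is at most $16m$ \cite{Tod}. For an axisymmetric outermost minimal sphere in maximal data, Gabach Clement--Reiris \cite{GR} bounded the longest orbit by $8\pi\madm$, which gives $\cC\leq8\pi\madm$. Gibbons \cite{Gibbons} proposed a sharp version using the Birkhoff invariant of the horizon, and Mantoulidis--Schoen \cite{MS} disproved it.

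Much more is known about \eqref{eq:penrose}. The Riemannian case is due to Huisken--Ilmanen \cite{HI} and Bray \cite{Bray}. Bray--Dolmen--Khuri--Schmidt \cite{BDKS} recently reduced a large class of spacetime data to that case, by constructing a comparison metric $\bar g\geq g$ of nonnegative scalar curvature. A reduction of general data has been announced by OpenAI \cite{OAI}. A comparison metric dominates lengths as well as areas. It is therefore natural to ask for the best Riemannian inequality that uses both.

We answer this question in axisymmetry. Write
\[
\cA=4\pi r^2,\qquad \cC=2\pi c .
\]
Define $\fm(r,c)=r/2$ for $r\geq c$, and $\fm(r,c)=c/\pi$ for $r\leq c/2$. In between, define it by
\begin{equation}\label{eq:m}
\boxed{\;\fm(r,c)=\frac c\pi\,(\cos\chi+\chi\sin\chi),\qquad
\log\frac{2r}{c}=\frac2\pi\int_0^\chi x\cot x\,dx,\;}
\end{equation}
where the second equation determines $\chi\in[0,\pi/2]$. A version of the next result for the individual components of a horizon is given in Theorem~\ref{thm:precise}.

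\begin{theorem}[Main theorem]\label{thm:main}
Let $(M^3,g)$ be axisymmetric and asymptotically flat, with $R_g\geq0$, and with nonempty compact boundary of mean curvature $H\leq0$.
\begin{enumerate}
\item The hoop inequality $\cC\leq2\pi^2\madm$ holds.
\item If $M$ is diffeomorphic to the complement of a ball in $\R^3$, then
\[
\madm\geq\fm\Bigl(\sqrt{\cA/4\pi},\ \cC/2\pi\Bigr).
\]
\end{enumerate}
Both bounds are optimal. For all $r,c,\varepsilon>0$ there is a smooth manifold as in \textup{(2)}, with $R_g=0$ and totally geodesic boundary, for which $\cA\geq4\pi r^2$, $\cC\geq2\pi c$, and $\madm\leq\fm(r,c)+\varepsilon$.
\end{theorem}

\begin{remark}[Comparison with the Penrose inequality]
We have $\fm(r,c)>r/2$ exactly when $c>r$. As $c/r\downarrow1$,
\[
\frac{\fm(r,c)}{r/2}-1\sim\frac{8\sqrt2}{15\pi}\Bigl(\frac cr-1\Bigr)^{5/2},
\]
and at $c=2r$ the Penrose bound is improved by the factor $4/\pi$. The optimality statement shows that $\cC\leq4\pi\madm$ and $\cC\leq16\madm$ both fail in vacuum.
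\end{remark}

The proof compares $g$ with a Schwarzschild metric of arbitrary mass $a$, through a mass identity of Brill's type \cite{Brill,CN,KSW}. The identity has a boundary term and a Dirichlet energy. We choose the inner boundary so that the area controls the boundary term. The new observation is that the circumference controls the Dirichlet energy. After Steiner symmetrization it becomes an obstacle on the equatorial plane, and the resulting free boundary problem has an explicit solution. Optimizing in $a$ then gives \eqref{eq:m}.

Theorem~\ref{thm:main} applies directly to time-symmetric and to maximal data with minimal boundary, rotating or not. By Corollary~\ref{cor:spacetime}, it also extends to the data of \cite{BDKS} when their comparison metric is axisymmetric. We do not prove it for an arbitrary second fundamental form, and we do not treat the polar circumference. These points are discussed in Section~\ref{sec:open}.

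\section{Geometric Preliminaries}

\subsection{Enclosing area and circumference}

Throughout, $M$ is a connected oriented $3$-manifold with nonempty compact boundary and a single end. The metric is \emph{asymptotically flat}: on the end, $g-\delta=O_2(|x|^{-\tau})$ with $\tau>1/2$, and $R_g\in L^1$. It is \emph{axisymmetric} if there is an isometric circle action that rotates the end about the $x^3$-axis. We denote the $2\pi$-periodic generator by $\eta$, so that orbits have length $2\pi|\eta|$. The mean curvature of $\partial M$ is the divergence of the normal pointing into $M$.

An \emph{enclosure} is a smooth closed surface in the interior of $M$ that separates $\partial M$ from infinity. Taking infima over all enclosures $\Gamma$, set
\[
\cA=\inf_\Gamma|\Gamma|_g,\qquad \cC=\inf_\Gamma\,\max_\Gamma\,2\pi|\eta|.
\]

\begin{lemma}\label{lem:path}
The number $\cC/2\pi$ is the supremum of those $c$ for which some path from $\partial M$ to infinity lies in $\{|\eta|>c\}$.
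\end{lemma}

\begin{proof}
Such a path meets every enclosure, which gives one inequality. For the other, let $0<c<c'<\cC/2\pi$, where $c'$ is a regular value of $|\eta|$ on $M$ and on $\partial M$. Let $K$ be the union of the components of $\{|\eta|\geq c'\}$ that meet $\partial M$. If $K$ were compact, the frontier of a thin neighborhood of $K\cup\partial M$ would be an enclosure on which $|\eta|<c'$. So $K$ is unbounded, and paths in $\{|\eta|>c\}$ lead from $\partial M$ to arbitrarily distant points. From a distant point, continue along the horizontal ray pointing away from the axis, on which $|\eta|$ increases.
\end{proof}

\subsection{The orbit strip}

Let $S=\R\times[0,\pi]$, with complex coordinate $w=s+i\theta$, and let $S_+=S\cap\{s\geq0\}$. On $S$ the operators $\nabla$ and $\Delta$ are Euclidean, and $O_1$ includes the same bound for first derivatives. The next proposition constructs Brill coordinates on the double of $M$; compare \cite{Chrusciel}.

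\begin{proposition}\label{prop:strip}
Let $(M,g)$ be as in Theorem~\ref{thm:main}\textup{(2)}. We allow $g$ to have corners along finitely many disjoint invariant interior spheres that are minimal from both sides. Let $r,c,\varepsilon>0$ satisfy $4\pi r^2<\cA$ and $2\pi c<\cC$. Then there are a number $m\leq\madm+\varepsilon$ and functions $u,\sigma$ on the interior of $S$ with the following properties.
\begin{enumerate}
\item[(a)] $Q:=-\Delta\sigma-|\nabla u|^2\geq0$.
\item[(b)] The functions $u-\log\sin\theta$ and $\sigma-\log\sin\theta$ are smooth on $S$, and $\sigma-2u+\log\sin\theta=0$ on $\partial S$.
\item[(c)] The ratio of $e^\sigma$ to $e^{2|s|}\sin\theta$ lies between two positive constants. With $\varrho=e^s\to\infty$,
\begin{equation}\label{eq:asymp}
\begin{aligned}
u&=\log(\varrho\sin\theta)+m/\varrho+O_1(\varrho^{-2}),\\
\sigma&=\log(\varrho^2\sin\theta)+2m/\varrho+O_1(\varrho^{-2}).
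\end{aligned}
\end{equation}
\item[(d)] Every curve joining the two sides of $S$ satisfies $\int e^\sigma|dw|\geq2r^2$.
\item[(e)] There is a path from $s=-\infty$ to $s=+\infty$ on which $e^u\geq c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Double $M$ across its boundary. Since $H\leq0$, all corners satisfy the mean curvature condition of Miao \cite{Miao}. Apply his smoothing, followed by the density theorem of Schoen--Yau \cite{SY}; see also \cite{Bray}. The result is a smooth metric $g'$ with $R_{g'}\geq0$, whose mass is arbitrarily close to $\madm$ and whose bi-Lipschitz constant relative to $g$ is arbitrarily close to $1$. Each of its two ends has the form $\Psi^4\delta$, with $\Psi$ harmonic and tending to $1$. These constructions use mollification in the normal distance, radial cutoffs, and uniquely determined conformal factors. Hence $g'$ is invariant. Let $m$ be the mass of its original end.

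Adding a point to each end gives $\mathbb S^3$, with a smooth conformal class and a circle action that has fixed points. Such an action is conjugate to the standard rotation \cite{Raymond}. On a meridian $2$-sphere consider the orbit metric
\[
h=g'-|\eta|^{-2}\eta^\flat\otimes\eta^\flat .
\]
It is smooth across the axis, because there $\eta$ is a defining function of the axis times a nonvanishing transverse field. Rotation by $\pi$ is a reflection of $h$ in the axis. Uniformize the meridian sphere by a coordinate $\zeta$ in which this reflection is complex conjugation, the original end is at $\infty$, and the other end is at $0$.

Near $\infty$, the function $\zeta_0=x^3+i\sqrt{(x^1)^2+(x^2)^2}$ is another conformal coordinate on the orbit space. After normalizing $\zeta$, we have a Laurent expansion $\zeta_0=\zeta+c_0+c_1\zeta^{-1}+\cdots$ with real coefficients. In particular,
\begin{equation}\label{eq:laurent}
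\frac{\operatorname{Im}\zeta_0}{\operatorname{Im}\zeta}=1+O_1(|\zeta|^{-2}),\qquad
\Bigl|\frac{d\zeta_0}{d\zeta}\Bigr|=1+O_1(|\zeta|^{-2}).
\end{equation}
Put $\zeta=e^w$, $h=e^{2\alpha}|dw|^2$, $u=\log|\eta|_{g'}$, and $\sigma=\alpha+u$.

The scalar curvature of $g'$ equals $2K_h-2|\eta|^{-1}\Delta_h|\eta|$ minus a nonnegative twist term. Therefore
\begin{equation}\label{eq:scalar}
R_{g'}\leq2e^{-2\alpha}\bigl(-\Delta\sigma-|\nabla u|^2\bigr),
\end{equation}
with equality for warped products $h+e^{2u}d\varphi^2$. This gives (a). Smoothness of $g'$ at the axis gives (b). Property (c) follows from \eqref{eq:laurent}, from $\Psi=1+m/2|x|+O(|x|^{-2})$, and from the corresponding expansions in the other end.

A curve joining the two sides of $S$ generates a cycle of $g'$-area $2\pi\int e^\sigma|dw|$ that separates the ends. Folding it onto $M$ gives a cycle homologous to $\partial M$, whose $g$-area is at least $\cA$. If $g'$ is close enough to $g$, this proves (d). For (e), join a path from Lemma~\ref{lem:path} to its mirror image.
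\end{proof}

\section{The Mass Identity and the Choice of Inner Boundary}

\subsection{An inner boundary of prescribed capacity}

We will discard the part of $S$ to the left of a suitable arc. The arc need not represent a minimal surface, and it may enter the reflected copy of $M$.

\begin{proposition}\label{prop:cut}
Suppose that $(u,\sigma)$ satisfies \textup{(b)--(d)}, and let $a>0$ and $0<r'<r$. There is a conformal diffeomorphism $f$, smooth up to the boundary, from $S_+$ onto the part of $S$ to the right of an arc joining its sides. It maps each horizontal side into itself and has the form $f(w)=w+F(e^{-w})$, where $F$ is holomorphic in the unit disk, has real coefficients, and satisfies $F(0)=\log(a/2)$. Moreover,
\begin{equation}\label{eq:density}
e^{\sigma\circ f}|f'|\geq r'^2\sin\theta\qquad\text{on }\{s=0\}.
\end{equation}
\end{proposition}

A conformal cut lemma of this kind is an ingredient of the announced proof of the Kerr--Newman Penrose inequality \cite{OAIKN}, and we claim no priority for it. So that nothing here depends on that preprint, we prove Proposition~\ref{prop:cut} in Appendix~\ref{app:cut} by solving a nonlinear Riemann--Hilbert problem.

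The functions
\[
\tilde u=u\circ f,\qquad\tilde\sigma=\sigma\circ f+\log|f'|
\]
describe the same metric in a new conformal coordinate. They satisfy (a) on $S_+$, and (b) along its horizontal sides. By the computation \eqref{eq:laurent}, they also satisfy \eqref{eq:asymp}, now with $\varrho=\frac a2e^s$.

\subsection{The mass identity}

The Schwarzschild exterior of mass $a$ is
\[
g_a=r_a^2\,(ds^2+d\theta^2+\sin^2\theta\,d\varphi^2),\qquad r_a=a(1+\cosh s),\quad s\geq0 .
\]
Its reduced functions and its Weyl coordinates are
\[
u_a=\log(r_a\sin\theta),\qquad\sigma_a=\log(r_a^2\sin\theta),\qquad z+i\rho=a\cosh w .
\]
Thus $\rho=a\sinh s\sin\theta$ and $\nabla u_a=(\tanh\frac s2,\cot\theta)$. Differentiation gives
\begin{equation}\label{eq:model}
\Delta\rho=0,\qquad\operatorname{div}(\rho\nabla u_a)=0,\qquad-\Delta\sigma_a=|\nabla u_a|^2 .
\end{equation}
The Weyl coordinates map $S_+$ homeomorphically onto the closed half-plane $\{\rho\geq0\}$. We regard them as cylindrical coordinates, so that a function on $S_+$ is also an axisymmetric function on $\R^3$.

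The following identity is a form of the mass formula in \cite{CN,KSW}. No condition on the mean curvature of the inner boundary is needed.

\begin{proposition}\label{prop:identity}
Let $v=\tilde u-u_a$, $y=\tilde\sigma-\sigma_a$, and $\tilde Q=-\Delta\tilde\sigma-|\nabla\tilde u|^2$. Then
\begin{equation}\label{eq:identity}
\boxed{\;m=a+\frac a4\int_0^\pi y(0,\theta)\sin\theta\,d\theta+\frac1{8\pi}\int_{\R^3}|\nabla v|^2+\frac14\int_{S_+}\rho\,\tilde Q .\;}
\end{equation}
\end{proposition}

\begin{proof}
The functions $v,y$ are smooth on $S_+$, and $y=2v$ on the horizontal sides. The vector field
\[
B=-\rho\nabla y+y\nabla\rho-2v\rho\nabla u_a
\]
is also smooth on $S_+$. By \eqref{eq:model},
\[
\operatorname{div}B=\rho\,(-\Delta y-2\nabla u_a\cdot\nabla v)=\rho\,(\tilde Q+|\nabla v|^2).
\]
On the horizontal sides, $B_\theta=a\sinh s\cos\theta\,(y-2v)=0$. On $\{s=0\}$, we have $B_s=ay\sin\theta$. At infinity,
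\[
v=(m-a)/\varrho+O_1(\varrho^{-2}),\qquad y=2(m-a)/\varrho+O_1(\varrho^{-2}),
\]
so that $B_s\to2(m-a)\sin\theta$. Now apply the divergence theorem, and use $2\pi\int_{S_+}\rho|\nabla v|^2=\int_{\R^3}|\nabla v|^2$.
\end{proof}

\section{Circumference as a Thin Obstacle}

\subsection{The extremal disk}

Let $\mu_t$ be the equilibrium measure of the disk $\{z=0,\ \rho\leq t\}$, normalized so that its Newtonian potential $p_t$ equals $1$ on the disk. Classically, $\mu_t$ has total mass $2t/\pi$, and off the disk
\begin{equation}\label{eq:pt}
p_t=\frac2\pi\arctan\frac t{\sqrt\lambda},\qquad\text{where}\quad\frac{\rho^2}{t^2+\lambda}+\frac{z^2}\lambda=1,\quad\lambda>0 .
\end{equation}
For $0<2a<c$, put $b=\sqrt{c^2/4-a^2}$ and
\[
\mu=\int_0^b\mu_t\,\frac{t\,dt}{t^2+a^2},\qquad
p=\int_0^bp_t\,\frac{t\,dt}{t^2+a^2},\qquad
q=\int_b^\infty(1-p_t)\,\frac{t\,dt}{t^2+a^2}.
\]
Then $\mu$ is a positive measure on $D=\{z=0,\ \rho\leq b\}$, with potential $p$. In the limit $a=0$ it becomes the finite disk of Mestel \cite{Mestel}. The integral defining $q$ converges locally uniformly, since $0\leq1-p_t\leq|x|/t$. For all $a,c>0$ we also set
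\[
G(t)=\max\Bigl\{0,\ \log\frac c{2\sqrt{t^2+a^2}}\Bigr\}.
\]

\begin{lemma}\label{lem:disk}
On $\{z\geq0\}$,
\begin{equation}\label{eq:pq}
u_a+p=\log\bigl(c\tan\tfrac\theta2\bigr)+q .
\end{equation}
In particular $u_a+p\geq\log c$ on the plane $\{z=0\}$, with equality on $D$. Furthermore,
\begin{equation}\label{eq:energy}
\mu(\R^3)=\frac2\pi\int_0^\infty G\,dt,\qquad
\frac1{8\pi}\int_{\R^3}|\nabla p|^2=\frac12\int p\,d\mu=\frac1\pi\int_0^\infty G^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
We have $r_a(1+\cos\theta)=z+a+\sqrt{\rho^2+(z+a)^2}$. So \eqref{eq:pq} says that
\[
p-q=\log c-\log\Bigl(z+a+\sqrt{\rho^2+(z+a)^2}\Bigr).
\]
Both sides are axisymmetric and harmonic in $\{z>0\}$, and continuous up to the plane. It is therefore enough to compare them on the axis. There,
\[
p-q=\log\frac c{2a}-\frac2\pi\int_0^\infty\arctan\frac zt\ \frac{t\,dt}{t^2+a^2}.
\]
The two sides agree at $z=0$. Their $z$-derivatives agree because
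\[
\frac2\pi\int_0^\infty\frac{t^2\,dt}{(t^2+z^2)(t^2+a^2)}=\frac1{z+a}.
\]
This proves \eqref{eq:pq}. The next assertion follows because $\theta=\pi/2$ on the plane, $q\geq0$ everywhere, and $q=0$ on $D$.

For \eqref{eq:energy}, note that $\int p_t\,d\mu_{t'}=\frac2\pi\min(t,t')$, and that $G(t)=\int_t^b\frac{t'\,dt'}{t'^2+a^2}$ for $t\leq b$. Both formulas now follow from Fubini's theorem.
\end{proof}

\subsection{The energy bound}

\begin{proposition}\label{prop:obstacle}
Let $v$ be smooth on $S_+$ and tend to zero at infinity. Suppose that $u_a+v\geq\log c$ along some path from $\{s=0\}$ to infinity. Then
\[
\frac1{8\pi}\int_{\R^3}|\nabla v|^2\geq\frac1\pi\int_0^\infty G^2\,dt .
\]
\end{proposition}

\begin{proof}
We may assume that $2a<c$ and that the energy is finite. Since $v$ is continuous on $\R^3$ and smooth off a line, it belongs to $W^{1,2}_{\rm loc}(\R^3)$.

The path begins at $\rho=0$. At infinity $v\to0$ and $e^{u_a}/\rho\to1$, so $\liminf\rho\geq c>b$ along the path. It therefore meets every cylinder of radius $\rho\in[0,b]$. For fixed $\rho$, the quantity
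\[
e^{u_a}=a\sin\theta+\sqrt{\rho^2+a^2\sin^2\theta}
\]
is largest on the equatorial plane. By Lemma~\ref{lem:disk}, it follows that
\[
\max_zv(\rho,z)\geq\log c-u_a(\rho,0)=p(\rho,0)\qquad(0\leq\rho\leq b).
\]

Fix $\varepsilon>0$, and let $v^*$ be the Steiner symmetrization of $(v-\varepsilon)_+$ in the $z$-direction. It is continuous and compactly supported, and its Dirichlet energy does not exceed that of $v$ \cite{BS}. On each vertical line it takes its maximum at $z=0$. Hence $v^*\geq p-\varepsilon$ on $D$. Using $|\nabla v^*|^2\geq2\nabla v^*\cdot\nabla p-|\nabla p|^2$ and $-\Delta_{\R^3}p=4\pi\mu\geq0$, we obtain
\[
\frac1{8\pi}\int|\nabla v|^2\geq\int v^*d\mu-\frac12\int p\,d\mu\geq\frac12\int p\,d\mu-\varepsilon\mu(\R^3).
\]
Let $\varepsilon\to0$ and apply \eqref{eq:energy}.
\end{proof}

\subsection{Optimizing the reference mass}

For $a,r,c>0$ define
\begin{equation}\label{eq:Phi}
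\Phi(a,r,c)=a+a\log\frac r{2a}+\frac1\pi\int_0^\infty G^2\,dt .
\end{equation}

\begin{lemma}\label{lem:sup}
We have $\sup_{a>0}\Phi(a,r,c)=\fm(r,c)$. In particular, $\fm$ is nondecreasing in each variable, and $\fm\geq c/\pi$. If $c/2<r<c$, the supremum is attained at $2a=c\sin\chi$, with $\chi$ as in \eqref{eq:m}. For this value of $a$,
\begin{equation}\label{eq:critical}
r=2a\,e^{p_0},\qquad\fm(r,c)=a+\mu(\R^3),
\end{equation}
where $p_0$ denotes the value of $p$ at the point $\rho=0$, $z=a$.
\end{lemma}

\begin{proof}
For $2a\geq c$ we have $G=0$ and $\partial_a\Phi=\log(r/2a)$. For $2a<c$, write $2a=c\sin\chi$ with $0<\chi<\pi/2$. Differentiating under the integral and integrating by parts gives
\[
\partial_a\Phi=\log\frac r{2a}-\frac2\pi\int_0^b\arctan\frac ta\ \frac{t\,dt}{t^2+a^2}=\log\frac r{2a}-p_0 .
\]
Substitute $t=a\cot x$, and use $\int_0^{\pi/2}x\cot x\,dx=\frac\pi2\log2$. This yields
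\[
\partial_a\Phi=\log\frac{2r}c-\frac2\pi\int_0^\chi x\cot x\,dx .
\]
Thus $\Phi$ is strictly concave in $a$. As $a\to0$, it tends to $\frac1\pi\int_0^{c/2}\log^2(c/2t)\,dt=c/\pi$. This limit is the supremum when $r\leq c/2$. When $r\geq c$, the maximum occurs at $a=r/2$ and equals $r/2$.

In the remaining range, the critical point is given by the second equation of \eqref{eq:m}. Since $\Phi$ is homogeneous of degree one, its value there is
\[
r\partial_r\Phi+c\,\partial_c\Phi=a+\frac2\pi\int_0^\infty G\,dt=a+\mu(\R^3).
\]
Finally, $\mu(\R^3)=\frac2\pi\bigl(b-a(\frac\pi2-\chi)\bigr)$ and $2b=c\cos\chi$. This gives the first equation of \eqref{eq:m}.
\end{proof}

\section{Filling In Additional Horizons}

To handle several black holes, we cap off all but one of them. The construction is an axisymmetric version of the collar of Mantoulidis--Schoen \cite{MS}.

\begin{lemma}\label{lem:fill}
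Let $\gamma$ be a rotationally invariant metric on $\mathbb S^2$ with $-\Delta_\gamma+K_\gamma\geq0$. Then $\gamma$ is the boundary metric of an invariant metric on the $3$-ball that has nonnegative scalar curvature and minimal boundary. This metric is smooth except along one sphere, which is minimal from both sides.
\end{lemma}

\begin{proof}
Scale so that the area is $4\pi$, and write $\gamma=P^{-1}dx^2+P\,d\varphi^2$ with $x\in[-1,1]$. On invariant functions, the quadratic form of $-\Delta_\gamma+K_\gamma$ is $2\pi\int(P\psi'^2-\frac12P''\psi^2)\,dx$. This is linear in $P$.

For $t\in[0,1]$, let $\gamma_t$ be the smooth metric with profile $(1-t)P+t(1-x^2)$. All these metrics have the same area form, and $\gamma_1$ is round. First eigenfunctions are invariant, so by linearity the first eigenvalue for $\gamma_t$ satisfies $\lambda_1(t)\geq t$. Let $\psi_t>0$ be the normalized first eigenfunction.

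Choose a smooth function $t(\ell)$ on $[0,1]$, with values in $(0,1]$ for $\ell>0$, that equals $\ell^2$ near $0$ and equals $1$ near $1$. Then $t'^2\leq Ct$. In the metric $\gamma_{t(\ell)}+L^2\psi_{t(\ell)}^2\,d\ell^2$ every cross-section is minimal, and
\[
R=2\lambda_1(t)-\frac{|\partial_\ell\gamma_{t(\ell)}|^2}{4L^2\psi_t^2}\geq2t-\frac{C'\,t}{L^2}.
\]
This is nonnegative for large $L$. At $\ell=1$, attach a unit hemisphere.
\end{proof}

\section{Proof of the Penrose--Hoop Inequality}

Following \cite{HI}, call $M$ an \emph{exterior region} if its boundary is minimal and it contains no other compact minimal surface. By \cite[Lemma~4.1]{HI}, an exterior region is diffeomorphic to $\R^3$ minus finitely many balls, and its boundary minimizes area in its homology class. For a boundary component $\Sigma$, let $c_\Sigma$ be the supremum of those $c$ for which some path from $\Sigma$ to infinity lies in $\{|\eta|>c\}$.

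\begin{theorem}\label{thm:precise}
Statements \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold. If in addition $M$ is an exterior region, then every boundary component $\Sigma$ satisfies
\begin{equation}\label{eq:component}
\madm\geq\fm\Bigl(\sqrt{|\Sigma|/4\pi},\ c_\Sigma\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
We begin with (2), allowing corners as in Proposition~\ref{prop:strip}. Choose $r,c,\varepsilon$ and $u,\sigma,m$ as in that proposition. Given $a>0$ and $r'<r$, let $f$ be the map of Proposition~\ref{prop:cut}. Since $r_a=2a$ at $s=0$, inequality \eqref{eq:density} reads
\[
y(0,\theta)\geq2\log\frac{r'}{2a}.
\]
The path in (e) must cross the arc $f(\{s=0\})$. Its portion after the last crossing pulls back under $f$ to a path as in Proposition~\ref{prop:obstacle}. The identity \eqref{eq:identity}, together with $\tilde Q\geq0$, therefore gives
\[
\madm+\varepsilon\geq m\geq\Phi(a,r',c).
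\]
Let $\varepsilon\to0$, $4\pi r'^2\to\cA$, and $2\pi c\to\cC$. Taking the supremum over $a$ and using Lemma~\ref{lem:sup} proves (2).

Next let $M$ be an exterior region. Its boundary components are invariant stable minimal spheres. Since $R_g\geq0$, each of them satisfies $-\Delta+K\geq0$. Fill in every component other than $\Sigma$ by Lemma~\ref{lem:fill}. The resulting manifold $M'$ is the complement of a ball, and $\cC(M')\geq2\pi c_\Sigma$.

Let $\Gamma$ be an enclosure in $M'$. Adjoining the filled balls to the region inside $\Gamma$ gives a region whose outer boundary encloses $\partial M$. That outer boundary has area at most $|\Gamma|+|\partial M\setminus\Sigma|$, and at least $|\partial M|$. Hence $\cA(M')\geq|\Sigma|$, and \eqref{eq:component} follows from (2).

Finally, let $M$ be arbitrary. Since $H\leq0$, there is an exterior region containing the end, bounded by the outermost minimal surface. It is unique, and therefore invariant. For $2\pi c<\cC$, take a path from Lemma~\ref{lem:path}. Its final portion joins some boundary component $\Sigma$ of the exterior region to infinity. So $c_\Sigma\geq c$, and \eqref{eq:component} gives $\madm\geq c/\pi$. This proves (1).
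\end{proof}

The optimality assertion in Theorem~\ref{thm:main} is proved in Appendix~\ref{app:examples}. Since both $\cA$ and $\cC$ are monotone in the metric, the inequalities pass to spacetime data that have a comparison metric.

\begin{corollary}\label{cor:spacetime}
Let $(M,g,k)$ be an axisymmetric asymptotically flat initial data set with ADM energy $E$. Suppose that for every $\varepsilon>0$ there is an invariant asymptotically flat metric $\bar g$, on $M$ or on the region outside an invariant enclosure, such that
\[
R_{\bar g}\geq0,\qquad H_{\bar g}\leq0,\qquad\bar g\geq(1-\varepsilon)g,\qquad\madm(\bar g)\leq E+\varepsilon .
\]
Then $\cC\leq2\pi^2E$. If these regions are complements of balls, then also $E\geq\fm(\sqrt{\cA/4\pi},\cC/2\pi)$.
\end{corollary}

\begin{proof}
Every enclosure for $\bar g$ is an enclosure in $M$. Thus $\cA(\bar g)\geq(1-\varepsilon)\cA$ and $\cC(\bar g)\geq\sqrt{1-\varepsilon}\,\cC$. Apply Theorem~\ref{thm:main} to $\bar g$, use that $\fm$ is monotone and homogeneous, and let $\varepsilon\to0$.
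\end{proof}

The proof compares the metrics only in the interior, so $\bar g$ may be completed at the boundary as in \cite{BDKS}. The corollary therefore covers the three-dimensional maximally parameterized data in the main theorem of \cite{BDKS}, with $\bar g=g+\beta\otimes\beta$, whenever $g$ and $\beta$ are axisymmetric.

\section{Further Questions}\label{sec:open}

\subsection{Arbitrary second fundamental form}
Metrics with the four properties in Corollary~\ref{cor:spacetime} are announced in \cite{OAI} for suitably prepared data with trapped boundary under the dominant energy condition. That statement does not include invariance, although an axisymmetric deformation for electrovacuum data appears in \cite{OAIKN}. An equivariant form of the general deformation would give $\cC\leq2\pi^2E$ for all such data.

\subsection{The polar circumference}
Our examples show that a hoop inequality covering every direction of an axisymmetric enclosure needs a constant of at least $2\pi^2$. We do not know whether meridians force a larger one.

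\subsection{Angular momentum}
For rotating vacuum data, the term $\tilde Q$ in \eqref{eq:identity} contains the energy of the twist potential. Retaining it leads to a thin obstacle problem for maps into the hyperbolic plane. Solving that problem would bring angular momentum into \eqref{eq:m}.

\appendix

\section{Construction of the Inner Boundary}\label{app:cut}

We prove Proposition~\ref{prop:cut}. First we construct an angle function adapted to the area bound (d). Then we find a conformal map that sends each boundary point $i\theta$ to the level curve with value $\theta$.

\subsection{An angle function}

\begin{lemma}\label{lem:angle}
There is a function $\Theta=\vartheta\circ\Theta_0$ on $S$ satisfying $|\nabla\cos\Theta|\leq e^\sigma/r'^2$, where:
\begin{itemize}
\item $\Theta_0$ is the second component of a diffeomorphism of $S$ that is the identity outside a compact subset of the interior;
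\item $\vartheta$ is an increasing diffeomorphism of $[0,\pi]$ that extends smoothly by odd reflection at both endpoints.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $(1+\varepsilon)r'<r$. Let $d$ be the distance from $\{\theta=0\}$ for the length element $e^\sigma|dw|$, and put $x_1=\max(1-d/r^2,-1)$. Then $|\nabla x_1|\leq e^\sigma/r^2$, and by (d) we have $x_1=\cos\theta$ on $\partial S$. By (c),
\[
|x_1-\cos\theta|\leq C\min(1,e^{2|s|}\sin^2\theta)\leq Ce^{|s|}\sin\theta\leq C'e^{-|s|}e^\sigma .
\]
We can therefore interpolate between $x_1$ and $\cos\theta$ at large $|s|$, and then smooth in the interior. This gives a continuous function $x_0$, smooth in the interior, that equals $\cos\theta$ on $\partial S$ and for large $|s|$, and satisfies
\[
|\nabla x_0|\leq(1+\varepsilon)e^\sigma/r^2 .
\]

It remains to remove the critical points. The regular values of $x_0$ form an open subset of $(-1,1)$ of full measure. Choose a finite union $I$ of disjoint compact intervals of regular values, with $|I|>2/(1+\varepsilon)$. Each regular level set has exactly one noncompact component, and that component joins the two ends of $S$. Over $I$, these components sweep out finitely many disjoint product bands, which are horizontal for large $|s|$. By the smooth Schoenflies theorem, a diffeomorphism of $S$ with compact support in the interior straightens them all. We may choose it so that its second component $\Theta_0$ satisfies $\cos\Theta_0=x_0$ on the bands.

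By (c), there is $\delta\in(0,1)$ such that $\delta|\nabla\cos\Theta_0|\leq e^\sigma/r^2$ on all of $S$. Choose an increasing diffeomorphism $\Lambda$ of $[-1,1]$ with $\Lambda'\leq1+\varepsilon$ everywhere and $\Lambda'=\delta$ outside $I$. Define $\vartheta$ by $\cos\vartheta(\theta)=\Lambda(\cos\theta)$. Near $0$ we have $\sin\frac\vartheta2=\sqrt\delta\sin\frac\theta2$, so $\vartheta$ is smooth and odd there, and similarly near $\pi$. The gradient bound holds on the bands because $(1+\varepsilon)^2/r^2<1/r'^2$. Elsewhere it holds by the choice of $\delta$.
\end{proof}

\subsection{A Riemann--Hilbert problem}

We use the following result. Here $\mathbb D$ is the unit disk.

\begin{theorem}[Shnirel'man \cite{Shnirelman}, Forstneri\v c \cite{Forstneric}]\label{thm:RH}
Let $L_\xi$, $\xi\in\partial\mathbb D$, be a smooth family of smooth Jordan curves in $\C$, each surrounding the origin. By a solution we mean a nowhere vanishing continuous function on $\overline{\mathbb D}$, holomorphic in $\mathbb D$, whose value at each $\xi\in\partial\mathbb D$ lies on $L_\xi$. Then every point of $L_1$ is the value at $1$ of exactly one solution, and this solution depends continuously on the point. Solutions are smooth on $\overline{\mathbb D}$, and distinct solutions have disjoint graphs.
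\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Extend $\Theta$ to $\C$ by $\Theta(\bar w)=-\Theta(w)$ and $\Theta(w+2\pi i)=\Theta(w)+2\pi$. For $\xi=e^{-i\theta}$, let
\[
\Gamma_\xi=\{w\in\C:\Theta(w+i\theta)=\theta\}\cup\{\infty\}.
\]
The finite part of $\Gamma_\xi$ is an embedded line contained in $\{|\operatorname{Im}w|\leq\pi\}$. Outside a compact set it coincides with a single horizontal line. Hence the $\Gamma_\xi$ form a smooth family of smooth Jordan curves on the Riemann sphere, each separating $4i$ from $-4i$. Note that $\Gamma_1=\R\cup\{\infty\}$.

Apply Theorem~\ref{thm:RH} to the images of these curves under $w\mapsto(w-4i)/(w+4i)$, and transform back. For each point of $\R\cup\{\infty\}$ we obtain a unique meromorphic function $F$ that omits $\pm4i$, satisfies $F(\xi)\in\Gamma_\xi$, and has $F(1)$ equal to that point. One solution is $F\equiv\infty$, so all the others are finite on $\overline{\mathbb D}$.

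The function $\overline{F(\bar\xi)}$ solves the same problem as $F$. By uniqueness, $F$ has real coefficients. Thus $F(1)\mapsto F(0)$ is a continuous injection of the circle $\R\cup\{\infty\}$ into itself, and so it is onto. Choose the solution with $F(0)=\log(a/2)$, and set $f(w)=w+F(e^{-w})$ for $s\geq0$. Then
\begin{equation}\label{eq:RH}
\Theta(f(i\theta))=\theta .
\end{equation}

Regard $e^f$ as a function of $e^w$. By \eqref{eq:RH}, it maps the unit circle diffeomorphically onto a Jordan curve that winds once positively about the origin. It is holomorphic outside the circle, with a simple pole at infinity. By the argument principle, it maps the exterior of the circle conformally onto the exterior of this curve. Its coefficients are real and its leading coefficient is positive, so it preserves the upper half-plane and each real half-axis. This gives the mapping properties of $f$. Finally, differentiating the cosine of \eqref{eq:RH} yields
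\[
\sin\theta\leq|\nabla\cos\Theta|(f)\,|f'|\leq e^{\sigma\circ f}|f'|/r'^2,
\]
which is \eqref{eq:density}.
\end{proof}

\section{Examples Approaching Equality}\label{app:examples}

We prove the last assertion of Theorem~\ref{thm:main}. For $r\geq c$, the Schwarzschild exterior of mass $r/2$ is an example. The case $r\leq c/2$ follows from the case $r>c/2$ by letting $r\downarrow c/2$. So assume that $c/2<r<c$, and choose $a$ as in \eqref{eq:critical}.

\subsection{A black hole encircled by a disk}

We construct the Weyl metric \cite{Weyl} obtained by superposing the disk potential $p$ on Schwarzschild. By \eqref{eq:pt}, we have $t|\nabla p_t|\leq Ct^{1/2}|t-\rho|^{-1/2}$. These bounds are uniformly integrable in $t\in[0,b]$, so $p$ is $C^1$ on the closed half-space $\{z\geq0\}$.

Through $z+i\rho=a\cosh w$, where $\rho$ may now have either sign, regard $p$ as a function on the strip $\{|\theta|\leq\pi/2\}$. It is $C^1$, smooth in the interior, and even in both $s$ and $\theta$. Write $u=u_a+p$ and $\mathsf D=\partial_s-i\partial_\theta$, and set
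\begin{equation}\label{eq:Z}
Z=\frac{\rho\bigl((\mathsf Du)^2-(\mathsf Du_a)^2\bigr)}{\mathsf D\rho}
=2\mathsf Dp+(p_\rho+ip_z)(\rho\,\mathsf Dp-2a\sin\theta).
\end{equation}
The second expression uses $\mathsf Dp=(p_\rho+ip_z)\mathsf D\rho$ and $\mathsf D\rho-\rho\,\mathsf Du_a=a\sin\theta$. It shows that $Z$ is smooth in the open strip and continuous on its closure.

Since $p$ is harmonic in $\{z>0\}$, we have $\operatorname{div}(\rho\nabla u)=0$. This implies
\[
\bar{\mathsf D}\bigl(\rho(\mathsf Du)^2\bigr)=-|\nabla u|^2\,\mathsf D\rho ,
\]
and the same holds for $u_a$. Because $\mathsf D\rho$ is holomorphic, $\bar{\mathsf D}Z=|\nabla u_a|^2-|\nabla u|^2$ is real. Hence $Z=\mathsf Dy$ for a real function $y$, and
\begin{equation}\label{eq:y}
-\Delta y=2\nabla u_a\cdot\nabla p+|\nabla p|^2 .
\end{equation}
By \eqref{eq:Z}, the function $y$ is even in $s$ and $\theta$, and $y-2p$ is constant on $\{\theta=0\}$. We normalize this constant to be zero. The same formula then shows that $(y-2p)/\sin^2\theta$ is smooth, and is $O(e^{-2|s|})$ together with its derivatives. Also $Z=0$ on $\{s=0\}$, so $y=2p_0$ there.

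On $\{\theta=\pi/2\}$ we have $u_su_\theta=0$. Indeed, $u=\log c$ on the disk, while $p_z=0$ outside it. Thus $Z$ is real on this line, which means that $y_\theta=0$. Reflect $p$ and $y$ evenly across the line. Then $y$ is $C^1$ and $p$ is Lipschitz, so \eqref{eq:y} holds across the line in the sense of distributions. Both functions are smooth away from the compact segment
\[
J=\{\theta=\pi/2,\ a|\sinh s|\leq b\}.
\]

On $\R\times\mathbb S^2$ define
\[
g_*=e^{2(y-p)}r_a^2\,(ds^2+d\theta^2)+e^{2p}r_a^2\sin^2\theta\,d\varphi^2 .
\]
This metric is Lipschitz, and it is smooth away from the orbits over $J$, including on the axis. It is scalar-flat by \eqref{eq:scalar} and \eqref{eq:y}. At infinity, $g_*=e^{2p}g_a+O_2(|x|^{-2})$ and $p=\mu(\R^3)/|x|+O_2(|x|^{-2})$. So $g_*$ is asymptotically flat, and by \eqref{eq:critical} its mass is $a+\mu(\R^3)=\fm(r,c)$.

\subsection{Area and circumference}

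Consider $g_*$ on $\{s\geq0\}$. By Lemma~\ref{lem:disk}, we have $|\eta|=e^u\geq c$ on the equatorial plane. Hence $\cC\geq2\pi c$.

For the area, put $Y=y+2\log r_a$. By \eqref{eq:critical}, $e^Y=r^2$ on $\{s=0\}$. We claim that $Y$ is nondecreasing in $s\geq0$. By symmetry it is enough to consider $s>0$ and $0<\theta<\pi/2$. A direct calculation gives
\[
(\mathsf Du_a)^2+\csc^2\theta=2\tanh\tfrac s2\,(\coth s-i\cot\theta),\qquad\frac{\mathsf D\rho}\rho=\coth s-i\cot\theta .
\]
It follows that $\mathsf DY=\bigl((\mathsf Du)^2+\csc^2\theta\bigr)/(\coth s-i\cot\theta)$. Taking real parts,
\begin{equation}\label{eq:Ys}
(\coth^2s+\cot^2\theta)\,Y_s=(u_s^2-u_\theta^2+\csc^2\theta)\coth s+2u_su_\theta\cot\theta .
\end{equation}
Implicit differentiation in \eqref{eq:pt} shows that $\lambda_s\geq0$, and that $\lambda_\theta$ has the sign of
\[
\frac{\sinh^2s}{t^2+\lambda}-\frac{\cosh^2s}\lambda<0 .
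\]
Since $p_t$ decreases with $\lambda$, we obtain $p_\theta\geq0$, $q_s\geq0$, and $q_\theta\leq0$. The two expressions for $u$ in \eqref{eq:pq} now give
\[
u_s\geq0,\qquad0\leq u_\theta\leq\csc\theta .
\]
So \eqref{eq:Ys} proves the claim. The closed form $\sin\theta\,d\theta\wedge d\varphi$ therefore has $g_*$-norm $e^{-Y}\leq r^{-2}$. Integrating it over an enclosure gives $\cA\geq4\pi r^2$.

\subsection{Smooth vacuum approximations}

Mollify $p$ and $y$ in the variables $(s,\theta)$, using a fixed cutoff supported near $J$ and preserving evenness in $s$. This gives smooth functions $p^{(j)},y^{(j)}$ converging uniformly to $p,y$. Because $\nabla p$, $\nabla y$ and $\Delta y$ are bounded near $J$, we also have $\nabla p^{(j)}\to\nabla p$ in $L^4$ and $\Delta y^{(j)}\to\Delta y$ in $L^2$ there. The corresponding smooth metrics $g_j$ on $\R\times\mathbb S^2$ converge uniformly to $g_*$. By \eqref{eq:scalar} and \eqref{eq:y}, their scalar curvatures are supported in a fixed compact set and tend to zero in $L^2$.

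The metrics $g_j$ have a common Sobolev constant. For large $j$, the equation
\[
8\Delta_{g_j}\psi_j=R_{g_j}\psi_j
\]
therefore has a unique solution tending to $1$ in both ends. Since $2>3/2$, Moser iteration shows that $\psi_j\to1$ uniformly. By uniqueness, $\psi_j$ is axisymmetric and even in $s$. The metric $\psi_j^4g_j$ is thus smooth and scalar-flat, and $\{s=0\}$ is totally geodesic for it. Its mass differs from that of $g_*$ by a fixed multiple of $\int R_{g_j}\psi_j$, which tends to zero.

Restrict these metrics to $\{s\geq0\}$. After rescaling by constants tending to $1$, they satisfy $\cA\geq4\pi r^2$ and $\cC\geq2\pi c$, and their masses tend to $\fm(r,c)$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
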